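\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Optimal quantum learning of Fourier-sparse Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
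\maketitle

\begin{abstract}
We determine the quantum cost of exactly learning a function $f:\{0,1\}^n\to\{\pm1\}$ with at most $k$ non-zero Fourier coefficients. For uniform quantum examples, Arunachalam, Chakraborty, Lee, Paraashar and de Wolf proved a lower bound of $\Omega(k\log k)$ and an upper bound of $O(k^{1.5}\log^2k)$. Ye recently lowered the upper bound to $O(k\log^2k/\log\log k)$.

We close the gap: $O(k\log(k/\delta))$ examples suffice for failure probability $\delta$, which is optimal in both parameters. The learner measures each example in the standard or the Hadamard basis, and then runs classically in polynomial time. We also give a polynomial time learner that makes $O(k)$ quantum membership queries, which is again optimal.

As in the approach of Chen and De to reconstruction under outliers, we run a regression over a small set of characters and analyze it through concentration over an $\ell_1$ ball. Here the roles of points and frequencies are exchanged, and the set of characters may miss most of the spectrum of $f$.
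\end{abstract}

\section{Introduction}\label{sec:intro}

How much data is needed to identify a Boolean function with a short Fourier expansion? Let $f:\{0,1\}^n\to\{\pm1\}$ be unknown and \emph{$k$-Fourier-sparse}, meaning that $\wh f$ has at most $k$ non-zero entries. A learner is given $n$ and $k$ and must list these entries exactly. This class contains the parities, the juntas on $\log k$ variables and the parity decision trees of depth $\frac12\log k$. The answer depends on how $f$ is accessed.

\medskip\noindent\textbf{Classical access:} Given pairs $(x,f(x))$ with $x$ uniform, Haviv and Regev~\cite{HR16} showed that $O(nk\log k)$ examples are sufficient and $\Omega(k(n-\log k))$ are necessary. The upper bound can be improved to $O(nk)$~\cite{CP11,Ye26}.

\medskip\noindent\textbf{Quantum access:} A quantum learner can draw a frequency $\xi$ with probability $\wh f(\xi)^2$~\cite{BV97}. Such a \emph{Fourier sample} reveals all $n$ bits of $\xi$ at once, and the dependence on $n$ disappears. The question is then the dependence on $k$.

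\subsection*{Quantum learning problems}

We study the two standard models. In both, a label $y\in\{\pm1\}$ is stored as the bit $(1-y)/2$.

\begin{definition}~\\
\textbf{Quantum examples~\cite{BJ99}:} The learner receives copies of the state $2^{-n/2}\sum_x\ket{x,f(x)}$.\\
\textbf{Quantum membership queries:} The learner may apply the unitary $\ket{x,y}\mapsto\ket{x,y\cdot f(x)}$.
\end{definition}

Arunachalam, Chakraborty, Lee, Paraashar and de Wolf~\cite{ACLPW21} showed that $O(k^{1.5}\log^2k)$ quantum examples suffice. They also showed that $\Omega(k\log k)$ are needed when $k\le2^{cn}$ for a constant $c<1$, leaving the true order open. The best upper bound so far is $O(k\log^2k/\log\log k)$, due to Ye~\cite{Ye26}. One query prepares one example, so these upper bounds hold for queries too. We know of no earlier bound for queries that is better as a function of $k$ alone.

\paragraph{Our results.} We determine both complexities up to constant factors, using polynomial time algorithms. The first theorem concerns examples.

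\begin{theorem}[Informal version of Theorem~\ref{thm:examples}]\label{thm:inf_examples}
Every $k$-Fourier-sparse Boolean function can be learned exactly, with probability $1-\delta$, from $O(k\log(k/\delta))$ quantum examples in time $\poly(n,k,\log\frac1\delta)$.
\end{theorem}

The term $k\log k$ matches the lower bound of~\cite{ACLPW21}. The term $k\log(1/\delta)$ is needed for a standard reason. Let $k\le 2^n$ be a power of two, and compare the constant $1$ with the function that is $-1$ exactly on a subspace of codimension $\log k$. Their example states have inner product $1-1/k$, and distinguishing $T$ copies with error $\delta$ requires $(1-1/k)^{2T}\le4\delta$. Both lower bounds allow arbitrary joint measurements, while our learner uses only single-qubit measurements fixed in advance.

With queries, the logarithm disappears.

\begin{theorem}[Informal version of Theorem~\ref{thm:queries}]\label{thm:inf_queries}
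For $2\le k\le2^n$, exactly learning $k$-Fourier-sparse Boolean functions takes $\Theta(k)$ quantum membership queries. The upper bound is attained in time $\poly(n,k)$.
\end{theorem}

\paragraph{Our techniques.} Our method has parallels with that of Chen and De~\cite{CD20}, who recover Fourier-sparse functions from a classical oracle with outliers. They first shrink the set of characters to polynomial size and then run an $\ell_1$ regression over it. The error of the regression depends on the sample. They therefore prove that random points estimate $\E_x|u(x)|$ simultaneously for all $u$ whose Fourier transform lies in an $\ell_1$ ball. Our oracles are noiseless, but each of these steps has a counterpart.
\begin{enumerate}
\item[(a)] \emph{Reducing the set of characters.} We keep $O(k\log k)$ Fourier samples together with the spectrum of the current hypothesis.
\item[(b)] \emph{Regression.} These characters represent $f$ only up to a constant error, with larger errors at a few points. We fit them by the perceptron, whose guarantee depends on the $\ell_1$ mass of the large errors.
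\item[(c)] \emph{Concentration over an $\ell_1$ ball.} We prove a transposed form of the inequality of Chen and De. The frequencies are random, and the ball consists of signed measures on points. By duality, one batch of Fourier samples then serves every round of the algorithm.
\end{enumerate}

\paragraph{Related work.} The two earlier learners first find a superset of $\supp(\wh f)$ and then apply classical sparse recovery inside it. In~\cite{ACLPW21} the superset is the linear span of the spectrum. Ye~\cite{Ye26} constructs a set $C$ with $\log|C|=O(\log^2k/\log\log k)$ and then spends $O(k\log|C|)$ examples through the theorem of Cand\`es and Plan~\cite{CP11}. This bound on $|C|$ is superpolynomial in $k$. We do not construct a superset in advance. The missing frequencies are found by running the Goldreich--Levin algorithm~\cite{GL89,KM93} on our own hypothesis, which costs no examples.

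Several of our ingredients are well known. Approximation by an average of random characters is Maurey's empirical method~\cite{Pis81}, which also underlies sparse threshold representations~\cite{BS92} and random features~\cite{RR08}. Lemma~\ref{lem:perceptron} is a form of the perceptron mistake bound~\cite{Nov62,FS99}, and we return a random iterate as in~\cite{HW95}. Reducing a residual with fresh batches of examples is in the spirit of the golfing scheme~\cite{Gro11,CP11}. Reusing samples across rounds is a known way to save a logarithm in sparse Fourier transforms~\cite{IK14}. Finding perceptron updates by Grover search is due to Wiebe, Kapoor and Svore~\cite{WKS16}.

\paragraph{Organization.} Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:regression} develops regression over sampled characters. Theorem~\ref{thm:inf_examples} is proved in Section~\ref{sec:examples} and Theorem~\ref{thm:inf_queries} in Section~\ref{sec:queries}.

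\section{Proof Overview}\label{sec:overview}

Both learners maintain a Boolean hypothesis $h$ and reduce its error $\rho=\Pr_x[h(x)\ne f(x)]$ by a constant factor per round. From $h$ alone one can compute a real-valued $k$-Fourier-sparse $g$ with $\|f-g\|_2^2=O(\rho)$. The coefficients of $f$ lie on a grid of spacing about $1/k$, so rounding gives $g=f$ once $\rho\ll1/k$. Hence there are $O(\log k)$ rounds, and we can afford $O(k)$ new examples in each.

\paragraph{A round with known support.} Suppose that $S=\supp(\wh f)$ is known. Start the perceptron at $g$, with the characters in $S\cup\supp(\wh g)$ as features. The feature vectors have squared norm $O(k)$ and the correction $f-g$ has squared norm $O(\rho)$. So there are $O(k\rho)$ mistakes. On a stream of $Ck$ random examples, a typical iterate therefore has error $O(\rho/C)$.

\paragraph{Replacing the support by Fourier samples.} A frequency in $S$ can have probability as small as $\Theta(1/k^2)$, so $m=O(k\log k)$ Fourier samples $\xi_1,\ldots,\xi_m$ may miss most of $S$. However, for any fixed $B\subseteq S$,
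\begin{equation}\label{eq:maurey}
\frac1m\sum_{i:\,\xi_i\in B}\frac{\chi_{\xi_i}(x)}{\wh f(\xi_i)}\qquad\text{is an unbiased estimate of}\qquad f_B(x)=\sum_{\xi\in B}\wh f(\xi)\chi_\xi(x),
\end{equation}
with variance at most $k/m$. Since $f$ is Boolean, a pointwise error of $1/2$ is harmless. We would like to apply this to $B=S\setminus\supp(\wh g)$.

\paragraph{Reusing the samples.} Drawing new Fourier samples in each round would cost $k\log^2k$. If we reuse them, then $B$ depends on the samples and may contain none of them, in which case the estimate \eqref{eq:maurey} is zero. We show that \emph{some} combination of the sampled characters, with coefficients of comparable size, still approximates $f_B$. By the minimax theorem, an obstruction would be a signed measure of $\ell_1$ norm at most one that correlates with $f_B$ but with no such combination. Concentration over the $\ell_1$ ball excludes these obstructions for all $B$ at once.

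\paragraph{Weighting the samples.} We do not know which samples this combination uses. To keep the mistake bound at $O(k\rho)$, the feature $\chi_{\xi_i}$ should have weight about $1/\big(m(\wh f(\xi_i)^2+\rho/k)\big)$. Using $h$ to reduce the variance, $k$ examples estimate each $\wh f(\xi_i)$ with variance $O(\rho/k)$. Some estimates will be poor. We need only bounds in expectation, so no union bound over the samples is taken.

\paragraph{Membership queries.} At error $\rho$, only an $O(\rho)$ fraction of the data is useful: the mistakes of the perceptron and the Fourier samples outside $\supp(\wh g)$. Amplitude amplification finds these quadratically faster. A round then costs $k\sqrt\rho\cdot\poly(\log(2/\rho))$ queries even with fresh Fourier samples, and these costs sum to $O(k)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.} We write $[m]=\{1,\ldots,m\}$ and $z_+=\max\{z,0\}$, and we set $\sign(0)=1$. The symbols $\log$ and $\ln$ denote the binary and natural logarithms. We make no attempt to optimize constants.

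\paragraph{Fourier transform.} For $\xi\in\{0,1\}^n$ let $\chi_\xi(x)=(-1)^{\langle\xi,x\rangle}$. For $g:\{0,1\}^n\to\mathbb R$ let $\wh g(\xi)=\E_x[g(x)\chi_\xi(x)]$, where $x$ is uniform. Then $g=\sum_\xi\wh g(\xi)\chi_\xi$ and $\|g\|_2^2:=\E_x[g(x)^2]=\sum_\xi\wh g(\xi)^2$.

Throughout, $f$ is the $k$-Fourier-sparse Boolean target. In proving upper bounds we round $k$ up and assume that it is a power of two, with $k\ge2$. Define
\[
S=\supp(\wh f),\qquad\mu(\xi)=\wh f(\xi)^2,\qquad\omega(\xi)=1/\wh f(\xi)\ \text{ for }\xi\in S,\qquad f_B=\sum_{\xi\in B}\wh f(\xi)\chi_\xi\ \text{ for }B\subseteq S.
\]
Thus $\mu$ is a probability distribution on $S$. For Boolean $h$ let $\err(h)=\Pr_x[h(x)\ne f(x)]$.

\begin{fact}[Granularity~\cite{GOSSW11}]\label{fact:granular}
For $k\ge2$, all Fourier coefficients of a $k$-Fourier-sparse Boolean function are integer multiples of $2^{1-\lfloor\log k\rfloor}$.
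\end{fact}

In particular, the coefficients of $f$ are multiples of $1/k$, and
\begin{equation}\label{eq:omega}
\max_{\xi\in S}|\omega(\xi)|\le k,\qquad\E_{\xi\sim\mu}[\omega(\xi)^2]=|S|\le k.
\end{equation}

\begin{fact}[\cite{GL89,KM93}]\label{fact:GL}
Given $\theta,\zeta\in(0,1)$ and classical query access to $h:\{0,1\}^n\to\{\pm1\}$, a randomized algorithm running in time $\poly(n,1/\theta,\log\frac1\zeta)$ lists the non-zero entries of a vector $z$ such that $\|z-\wh h\|_\infty\le\theta$ with probability at least $1-\zeta$.
\end{fact}

\paragraph{Measuring an example.} Measuring a quantum example in the standard basis gives a \emph{classical example} $(x,f(x))$ with $x$ uniform. If Hadamard gates are first applied to all $n+1$ qubits, the outcome is $(0^n,0)$ with probability $1/2$ and $(\xi,1)$ with probability $\mu(\xi)/2$. In the latter case we call $\xi$ a Fourier sample.

\paragraph{Facts about random signs.} We use the contraction principle in its one-sided form.

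\begin{fact}[{\cite[Theorem 4.12 and its proof]{LT91}, \cite[Theorem 11.6]{BLM13}}]\label{fact:contraction}
Let $V\subset\mathbb R^m$ be bounded, let $\psi:\mathbb R\to\mathbb R$ be $1$-Lipschitz with $\psi(0)=0$, and let $\sigma_1,\ldots,\sigma_m$ be independent uniform signs. For every $\theta>0$,
\[
\E\exp\Big(\theta\sup_{v\in V}\sum_i\sigma_i\psi(v_i)\Big)\le\E\exp\Big(\theta\sup_{v\in V}\sum_i\sigma_iv_i\Big).
\]
\end{fact}

\section{Regression over sampled characters}\label{sec:regression}

The main result of this section is that one batch of Fourier samples approximates every part $f_B$ of $f$. For $\bxi=(\xi_1,\ldots,\xi_m)\in S^m$ and $a\in\mathbb R^m$, let
\[
u_a=\frac1m\sum_{i=1}^ma_i\,\omega(\xi_i)\,\chi_{\xi_i}.
\]

\begin{definition}\label{def:good}
The list $\bxi$ is \emph{good} for a sequence of points $X=(x_1,\ldots,x_M)$ if
\begin{enumerate}
\item[(i)] $\frac1m\sum_i\omega(\xi_i)^2\le2k$, and
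\item[(ii)] for every $B\subseteq S$ there is $a\in[-1,1]^m$ such that
\[
\max_{t\in[M]}|f_B(x_t)-u_a(x_t)|\le\frac12\qquad\text{and}\qquad\frac1m\sum_ia_i^2\le\max\Big\{4\mu(B),\frac2k\Big\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:good}
For every fixed sequence $X$ of $M$ points, a list $\bxi\sim\mu^m$ is good for $X$ with probability at least $1-3Mk\exp(-m/(256k))$.
\end{theorem}

We use such approximations through the two procedures in Algorithm~\ref{alg:tools}. The first turns a Boolean hypothesis into a sparse polynomial and does not access $f$. The second is a perceptron step. It takes a \emph{dictionary} $\mathcal D$, which is a non-empty list of pairs $(\nu_j,\alpha_j)$ consisting of a frequency and a positive weight. Frequencies may repeat.

\begin{algorithm}[H]
\caption{Rounding and regression}\label{alg:tools}
\begin{algorithmic}[1]
\Procedure{Sparsify}{$h,\zeta$}
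\State Obtain $z$ from Fact~\ref{fact:GL} with accuracy $1/(8k)$ and failure probability $\zeta$.
\State Round each entry of $z$ to a nearest multiple of $1/k$, obtaining $z'$.
\State Let $\wh g$ keep the $k$ entries of $z'$ of largest absolute value and be zero elsewhere.
\State \Return $g$ and $D=\supp(\wh g)$, except that $D=\{0^n\}$ if $g=0$.
\EndProcedure
\Procedure{Update}{$P,\mathcal D,x,y$}
\State \Return $P+\frac{y}{2\kappa}\sum_j\alpha_j\chi_{\nu_j}(x)\,\chi_{\nu_j}$, where $\kappa=\sum_j\alpha_j$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sparsify}
With probability at least $1-\zeta$, the output of \textsc{Sparsify}$(h,\zeta)$ satisfies $\|f-g\|_2^2\le144\,\err(h)$, and moreover $g=f$ if $\err(h)<1/(8k)$.
\end{lemma}

We say that \textsc{Sparsify} \emph{succeeds} when this conclusion holds. For its output $(g,D)$ and $B=S\setminus D$, we always have
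\begin{equation}\label{eq:split}
f-g=\sum_{\xi\in D}(\wh f(\xi)-\wh g(\xi))\chi_\xi+f_B,\qquad\|f-g\|_2^2=\sum_{\xi\in D}(\wh f(\xi)-\wh g(\xi))^2+\mu(B).
\end{equation}

\begin{lemma}\label{lem:perceptron}
Start from $P=g$ and perform $U$ steps $P\gets\textsc{Update}(P,\mathcal D,x,f(x))$, each at a point $x$ where the current $P$ has $\sign(P(x))\ne f(x)$. For any real numbers $u_j$, put $u=\sum_ju_j\chi_{\nu_j}$ and $\ell(x)=\big(|f(x)-g(x)-u(x)|-\frac12\big)_+$. Then
\[
U\le4\kappa\sum_j\frac{u_j^2}{\alpha_j}+4\sum_{x}\ell(x),
\]
where the last sum is over the $U$ update points, with multiplicity.
\end{lemma}

Theorem~\ref{thm:good} rests on the following counterpart of the $\ell_1$ concentration bound of~\cite{CD20}. For $\phi\in\mathbb R^M$ and a function $u$, write
\[
\langle\phi,u\rangle=\sum_{t=1}^M\phi_t\,u(x_t)\qquad\text{and}\qquad v_\phi(\xi)=\omega(\xi)\langle\phi,\chi_\xi\rangle\ \text{ for }\xi\in S.
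\]

\begin{claim}\label{clm:ball}
Fix $X$ and a $1$-Lipschitz function $\psi$ with $\psi(0)=0$. With probability at least $1-2M\exp(-m/(256k))$ over $\bxi\sim\mu^m$,
\[
\E_{\xi\sim\mu}\big[\psi(v_\phi(\xi))\big]\le\frac1m\sum_{i=1}^m\psi(v_\phi(\xi_i))+\frac14\qquad\text{for all $\phi$ with }\|\phi\|_1\le1.
\]
\end{claim}

We deduce the theorem first. The two lemmas are proved in Section~\ref{sec:two_lemmas} and the claim in Section~\ref{sec:ball}.

\begin{proofof}{Theorem~\ref{thm:good}}
By \eqref{eq:omega}, the variables $\omega(\xi_i)^2/k^2$ lie in $[0,1]$ and their sum has mean at most $m/k$. By the Chernoff bound, (i) fails with probability at most $\exp(-m/(3k))$.

For each $\lambda$ in $\Lambda=\{1,\frac12,\frac14,\ldots,\frac1k\}$, consider the Huber function
\[
\psi_\lambda(v)=\max_{|a|\le1}\Big(av-\frac{a^2}{4\lambda}\Big).
\]
It vanishes at $0$, and it is $1$-Lipschitz because it is a maximum of $1$-Lipschitz functions. Since $|\Lambda|\le k$, with the probability stated in the theorem both (i) and the conclusion of Claim~\ref{clm:ball} for every $\psi_\lambda$ hold. We show that this event implies (ii).

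Given $B$, take the smallest $\lambda\in\Lambda$ with $\lambda\ge\mu(B)$. Then $\lambda\le\max\{2\mu(B),1/k\}$. Let $\|\phi\|_1\le1$. Choosing $a=1_B(\xi)$ in the definition of $\psi_\lambda$ gives
\[
\langle\phi,f_B\rangle=\E_{\xi\sim\mu}[1_B(\xi)v_\phi(\xi)]\le\E_{\xi\sim\mu}[\psi_\lambda(v_\phi(\xi))]+\frac{\mu(B)}{4\lambda}\le\frac1m\sum_i\psi_\lambda(v_\phi(\xi_i))+\frac12.
\]
Maximizing each coordinate separately, we also have
\[
\frac1m\sum_i\psi_\lambda(v_\phi(\xi_i))=\max_{a\in[-1,1]^m}\Big(\langle\phi,u_a\rangle-\frac1{4\lambda m}\sum_ia_i^2\Big).
\]
Therefore
\[
\max_{\|\phi\|_1\le1}\ \min_{a\in[-1,1]^m}\Big(\langle\phi,f_B-u_a\rangle+\frac1{4\lambda m}\sum_ia_i^2\Big)\le\frac12.
\]
The objective is continuous, affine in $\phi$ and convex in $a$, and both domains are compact and convex. By the minimax theorem, there is a single $a\in[-1,1]^m$ with
\[
\max_{t\in[M]}|f_B(x_t)-u_a(x_t)|+\frac1{4\lambda m}\sum_ia_i^2\le\frac12.
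\]
Both terms are non-negative. So the first is at most $1/2$, and $\frac1m\sum_ia_i^2\le2\lambda\le\max\{4\mu(B),2/k\}$.
\end{proofof}

\subsection{Proofs of Lemma~\ref{lem:sparsify} and Lemma~\ref{lem:perceptron}}\label{sec:two_lemmas}

\begin{proofof}{Lemma~\ref{lem:sparsify}}
Let $\rho=\err(h)$ and assume $\|z-\wh h\|_\infty\le1/(8k)$. Note that $\|\wh h-\wh f\|_\infty\le2\rho$ and $\|h-f\|_2=2\sqrt\rho$.

If $\rho<1/(8k)$, then $\|z-\wh f\|_\infty<3/(8k)$. By Fact~\ref{fact:granular}, $z'=\wh f$, and so $g=f$.

Now let $\rho\ge1/(8k)$. Let $z''$ agree with $z'$ on $S\cup\supp(\wh g)$, a set of size at most $2k$, and vanish elsewhere. Since $\|z'-\wh h\|_\infty\le1/k$, the Euclidean distance from $\wh f$ to $z''$ is at most $2\sqrt\rho+\sqrt{2k}/k\le6\sqrt\rho$. The vector $\wh g$ is a closest $k$-sparse vector to $z''$, so it is no farther from $z''$ than $\wh f$ is. Hence $\|f-g\|_2\le12\sqrt\rho$.
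\end{proofof}

\begin{proofof}{Lemma~\ref{lem:perceptron}}
Write $P=g+\sum_jw_j\chi_{\nu_j}$, where initially $w=0$. An update at $x$ with label $y=f(x)$ adds $y\alpha_j\chi_{\nu_j}(x)/(2\kappa)$ to $w_j$. This changes the potential $\sum_j(w_j-u_j)^2/\alpha_j$ by
\[
\frac y\kappa\big(P(x)-g(x)-u(x)\big)+\frac1{4\kappa}.
\]
We have $yP(x)\le0$ and $y(g(x)+u(x))\ge1-|f(x)-g(x)-u(x)|\ge\frac12-\ell(x)$. So the change is at most $(\ell(x)-\frac14)/\kappa$. The potential starts at $\sum_ju_j^2/\alpha_j$ and stays non-negative. Summing over the updates gives the bound.
\end{proofof}

\subsection{Proof of Claim~\ref{clm:ball}}\label{sec:ball}

As in~\cite{CD20}, we begin by symmetrizing. We then use contraction in place of chaining, since we cannot afford any extra logarithmic factor. Let
\[
Z=\sup_{\|\phi\|_1\le1}\sum_{i=1}^m\Big(\E_{\xi\sim\mu}[\psi(v_\phi(\xi))]-\psi(v_\phi(\xi_i))\Big)\qquad\text{and}\qquad\theta=\frac1{32k}.
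\]
By symmetrization (Lemma~\ref{lem:sym} in Appendix~\ref{app:sym}), followed by Fact~\ref{fact:contraction} for each fixed $\bxi$,
\[
\E e^{\theta Z}\le\E\exp\Big(2\theta\sup_{\|\phi\|_1\le1}\sum_i\sigma_i\psi(v_\phi(\xi_i))\Big)\le\E\exp\Big(2\theta\sup_{\|\phi\|_1\le1}\sum_i\sigma_iv_\phi(\xi_i)\Big).
\]
The last sum is linear in $\phi$, so its supremum is attained at one of the $2M$ vertices of the ball. At a vertex it equals $\pm\sum_i\sigma_i\omega(\xi_i)\chi_{\xi_i}(x_t)$, which has the same distribution as $\sum_i\sigma_i\omega(\xi_i)$. We have $\cosh z\le1+z^2$ for $|z|\le1$, so \eqref{eq:omega} gives
\[
\E e^{\theta Z}\le2M\Big(\E_{\xi\sim\mu}\cosh(2\theta\omega(\xi))\Big)^m\le2M\exp(4\theta^2km).
\]
By Markov's inequality,
\[
\Pr[Z>m/4]\le2M\exp\big(4\theta^2km-\theta m/4\big)=2M\exp(-m/(256k)).
\]
This proves the claim.\qed

\section{Exact learning from quantum examples}\label{sec:examples}

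We now combine one batch of Fourier samples with $O(k)$ fresh classical examples per round.

\begin{theorem}\label{thm:examples}
There is an algorithm which, given $n$, $k$, $\delta\in(0,1/2)$ and $O(k\log(k/\delta))$ quantum examples of a $k$-Fourier-sparse $f:\{0,1\}^n\to\{\pm1\}$, outputs $\{(\xi,\wh f(\xi)):\wh f(\xi)\ne0\}$ with probability at least $1-\delta$. Each example is measured in the standard basis or in the Hadamard basis, as decided in advance. The rest of the computation is classical and takes time $\poly(n,k,\log\frac1\delta)$.
\end{theorem}

The learner is given in Algorithm~\ref{alg:examples}. In this section, $M=2^{19}k$.

\begin{algorithm}[H]
\caption{Learning from quantum examples}\label{alg:examples}
\begin{algorithmic}[1]
\Procedure{LearnFromExamples}{$k,\delta$}
\State Set $\zeta=\delta/(20k)$, $m=\lceil256k\ln(3Mk/\zeta^2)\rceil$ and $R=\lceil\log(1/\zeta)\rceil$.
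\State Measure $4m$ examples in the Hadamard basis.
\State Let $\bxi$ be the first $m$ Fourier samples obtained; abort if there are fewer.
\State Set $h_0\equiv1$, and $h_{j}=\textsc{Refine}(h_{j-1},\bxi,\zeta)$ for $j=1,\ldots,R$.
\State \Return the function $g$ computed by \textsc{Sparsify}$(h_R,\zeta)$.
\EndProcedure
\Procedure{Refine}{$h,\bxi,\zeta$}
\State $(g,D)\gets\textsc{Sparsify}(h,\zeta)$ and $b\gets\textsc{Weights}(h,\bxi)$.
\State Let $\mathcal D$ consist of $(\xi,1)$ for $\xi\in D$ and $(\xi_i,1/(mb_i))$ for $i\in[m]$. Set $P\gets g$.
\For{$t\in[M]$}
\State Record $P_t=P$ and draw a fresh classical example $(x_t,f(x_t))$.
\State If $\sign(P(x_t))\ne f(x_t)$, set $P\gets\textsc{Update}(P,\mathcal D,x_t,f(x_t))$.
\EndFor
\State \Return $\sign(P_t)$ for a uniformly random $t\in[M]$.
\EndProcedure
\Procedure{Weights}{$h,\bxi$}
\State Draw $k$ fresh classical examples $(z_s,f(z_s))$ and $k^2$ unlabeled uniform points $z'_s$.
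\State Set $c_i=\frac1{k^2}\sum_{s=1}^{k^2}h(z'_s)\chi_{\xi_i}(z'_s)+\frac1k\sum_{s=1}^k\big(f(z_s)-h(z_s)\big)\chi_{\xi_i}(z_s)$ for $i\in[m]$.
\State Draw $k$ more classical examples, and let $N$ be the number on which $h$ is wrong.
\State \Return $b_i=c_i^2+(1+N)/k^2$ for $i\in[m]$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $\bxi\in S^m$, let $\beta(\bxi)$ be the probability that $\bxi$ is not good for $M$ independent uniform points. The next lemma measures the progress made in one round. It holds for every pair $(h,\bxi)$, so it applies when $h$ was computed from $\bxi$. Its proof is in Section~\ref{sec:refine}.

\begin{lemma}\label{lem:refine}
For every Boolean $h$ and every $\bxi\in S^m$, the output $h'$ of \textsc{Refine}$(h,\bxi,\zeta)$ satisfies
\[
\E\sqrt{\err(h')}\le\frac12\sqrt{\err(h)}+\sqrt{\beta(\bxi)}+\zeta.
\]
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:examples}}
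By the Chernoff bound, the algorithm aborts with probability at most $\exp(-m/4)\le\zeta$. Condition on not aborting, so that $\bxi\sim\mu^m$. Averaging Theorem~\ref{thm:good} over $X$ gives $\E\beta(\bxi)\le\zeta^2$, and hence $\E\sqrt{\beta(\bxi)}\le\zeta$. Applying Lemma~\ref{lem:refine} conditionally on $(h_{j-1},\bxi)$, we get
\[
\E\sqrt{\err(h_j)}\le\frac12\E\sqrt{\err(h_{j-1})}+2\zeta.
\]
Thus $\E\sqrt{\err(h_R)}\le2^{-R}+4\zeta\le5\zeta$. By Markov's inequality, $\err(h_R)\ge1/(8k)$ with probability at most $5\zeta\sqrt{8k}$. Otherwise, by Lemma~\ref{lem:sparsify}, the output is $f$ except with probability $\zeta$. The total failure probability is at most $(5\sqrt{8k}+2)\zeta\le\delta$.

The number of examples is $4m+R(M+2k)=O(k\log(k/\delta))$. Each hypothesis is the sign of a combination of at most $k+m$ characters with rational coefficients. Every round restarts from a rounded $g$ and from numbers $b_i$ that are multiples of $k^{-4}$, so these coefficients have polynomial bit length. The hypotheses can therefore be evaluated in polynomial time, and Fact~\ref{fact:GL} gives the claimed running time.
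\end{proofof}

\subsection{Proof of Lemma~\ref{lem:refine}}\label{sec:refine}

Fix $h$ and $\bxi$, and let $\rho=\err(h)$. We first control the weights from both sides.

\begin{claim}\label{clm:weights}
If $\rho\ge1/(8k)$, then for every $i\in[m]$,
\[
\E[b_i]\le\wh f(\xi_i)^2+\frac{21\rho}k\qquad\text{and}\qquad\E[1/b_i]\le12\,\omega(\xi_i)^2.
\]
\end{claim}

\begin{proof}
The variable $c_i$ has mean $\wh f(\xi_i)$ and variance at most $1/k^2+4\rho/k=(1+4k\rho)/k^2$. The variable $N$ is binomial with parameters $k$ and $\rho$, and it is independent of $c_i$. So $\E[b_i]\le\wh f(\xi_i)^2+(2+5k\rho)/k^2$, and the first bound follows from $2\le16k\rho$.

For the second bound, note that
\[
\E\Big[\frac1{1+N}\Big]=\frac{1-(1-\rho)^{k+1}}{(k+1)\rho}\le\min\Big\{1,\frac1{k\rho}\Big\}.
\]
Using $\wh f(\xi_i)^2\le2c_i^2+2(c_i-\wh f(\xi_i))^2$ and independence,
\[
\E\Big[\frac{\wh f(\xi_i)^2}{b_i}\Big]\le2+2\,\mathrm{Var}(c_i)\cdot\E\Big[\frac{k^2}{1+N}\Big]\le2+2(1+4k\rho)\min\Big\{1,\frac1{k\rho}\Big\}\le12.\qedhere
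\]
\end{proof}

\begin{proofof}{Lemma~\ref{lem:refine}}
If $\bxi$ violates condition (i) of Definition~\ref{def:good}, then $\beta(\bxi)=1$ and there is nothing to prove. So assume (i). A failure of \textsc{Sparsify} contributes at most $\zeta$ to the expectation, so fix a successful output $(g,D)$. If $\rho<1/(8k)$, then $g=f$, no update is made, and $h'=f$. From now on let $\rho\ge1/(8k)$.

The total weight of the dictionary is $\kappa=|D|+\frac1m\sum_i1/b_i$. By Claim~\ref{clm:weights} and (i),
\begin{equation}\label{eq:kappa}
\E_b[\kappa]\le k+12\cdot2k=25k.
\end{equation}

Let $X=(x_1,\ldots,x_M)$ be the points drawn in the loop; they are independent of $b$. Let $\mathcal G$ be the event that $\bxi$ is good for $X$. Put $B=S\setminus D$, so that $\mu(B)\le144\rho$ by \eqref{eq:split}. For each $X\in\mathcal G$ fix a vector $a$ as in condition (ii). It does not depend on $b$. Since $2/k\le16\rho$, it satisfies $\frac1m\sum_ia_i^2\le576\rho$.

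Apply Lemma~\ref{lem:perceptron} with
\[
u=\sum_{\xi\in D}(\wh f(\xi)-\wh g(\xi))\chi_\xi+u_a.
\]
By \eqref{eq:split} we have $f-g-u=f_B-u_a$, so $\ell(x_t)=0$ for all $t$. Hence, on $\mathcal G$, the number of updates satisfies $U\le4\kappa W$, where
\[
W=144\rho+\frac1m\sum_ia_i^2\,\omega(\xi_i)^2\,b_i.
\]
Set $W=0$ outside $\mathcal G$. For each $X\in\mathcal G$, Claim~\ref{clm:weights}, the bound $|a_i|\le1$ and (i) give
\begin{equation}\label{eq:W}
\E_b[W]\le144\rho+\frac1m\sum_ia_i^2+\frac{21\rho}k\cdot\frac1m\sum_i\omega(\xi_i)^2\le762\rho.
\end{equation}

Given $b$ and $x_1,\ldots,x_{t-1}$, step $t$ makes an update with probability $\err(\sign(P_t))$. Also $U\le M$ always. Therefore
\[
\E[\err(h')\mid b]=\frac{\E_X[U]}M\le\frac{4\kappa\E_X[W]}M+\beta(\bxi).
\]
Take square roots and use Jensen's inequality. Then average over $b$ using the Cauchy--Schwarz inequality, \eqref{eq:kappa} and \eqref{eq:W}:
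\[
\E\sqrt{\err(h')}\le\sqrt{\frac{4\E_b[\kappa]\,\E_{b,X}[W]}M}+\sqrt{\beta(\bxi)}\le\sqrt{\frac{76200\,k\rho}{2^{19}k}}+\sqrt{\beta(\bxi)}\le\frac{\sqrt\rho}2+\sqrt{\beta(\bxi)}.\qedhere
\]
\end{proofof}

\section{Exact learning from quantum membership queries}\label{sec:queries}

Theorem~\ref{thm:examples} already gives a learner with $O(k\log k)$ queries. Here we remove the logarithm by making the later rounds cheaper.

\begin{theorem}\label{thm:queries}
There is a quantum algorithm which, given $n$, $k$ and query access to a $k$-Fourier-sparse $f:\{0,1\}^n\to\{\pm1\}$, makes $O(k)$ queries, runs in time $\poly(n,k)$ and outputs $\{(\xi,\wh f(\xi)):\wh f(\xi)\ne0\}$ with probability at least $2/3$. For $2\le k\le2^n$, every algorithm for this task makes $\Omega(k)$ queries.
\end{theorem}

We need a form of amplitude amplification~\cite{BBHT98,BHMT02} with a fixed query budget. It is verified in Appendix~\ref{app:amp}.

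\begin{lemma}\label{lem:trial}
Suppose that a unitary with $O(1)$ queries prepares a state $\sum_zs_z\ket z$. Suppose also that membership in a set $G$ can be computed exactly with $O(1)$ queries, and let $p=\sum_{z\in G}|s_z|^2$. For every $\eps\in(0,1]$ there is a procedure with $O(1/\sqrt\eps)$ queries, not depending on $p$, that either fails or returns an element of $G$, such that:
\begin{enumerate}
\item[(i)] it returns an element with probability at least $\frac18\min\{1,p/\eps\}$;
\item[(ii)] given that it does so, it returns $z\in G$ with probability $|s_z|^2/p$;
\item[(iii)] unconditionally, it returns $z$ with probability at most $9|s_z|^2/\eps$.
\end{enumerate}
\end{lemma}

We use the lemma in two ways. A \emph{Fourier trial} for $D$ uses the state $\sum_\xi\wh f(\xi)\ket\xi$, which takes one query to prepare, and the set $G=\{0,1\}^n\setminus D$. A \emph{mistake trial} for $P$ uses the uniform superposition and the set $G=\{x:\sign(P(x))\ne f(x)\}$.

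\begin{algorithm}[H]
\caption{One round with quantum membership queries}\label{alg:queries}
\begin{algorithmic}[1]
\Procedure{QueryRefine}{$h,\eps,\gamma$}
\State Set $L=\ln(10^4/(\eps\gamma))$ and $M=\lceil10^5k\eps/\gamma\rceil$. All trials use the parameter $\eps$.
\State $(g,D)\gets\textsc{Sparsify}(h,\gamma/4)$.
\State Run $\lceil10^5k\eps L\rceil$ Fourier trials for $D$. Let $\xi_1,\ldots,\xi_m$ be the frequencies returned.
\State Let $\mathcal D$ consist of $(\xi,1/k)$ for $\xi\in D$ and $(\xi_i,1/m)$ for $i\in[m]$. Set $P\gets g$.
\For{$t\in[M]$}
\State Record $P_t=P$ and run a mistake trial for $P$.
\State If it returns $x$, set $P\gets\textsc{Update}(P,\mathcal D,x,f(x))$.
\EndFor
\State \Return $\sign(P_t)$ for a uniformly random $t\in[M]$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:qrefine}
Let $1/(8k)\le\eps\le1$ and $0<\gamma<1$. Then \textsc{QueryRefine}$(h,\eps,\gamma)$ makes $O\big(k\sqrt\eps\,(\log\frac1\eps+\frac1\gamma)\big)$ queries. If $\err(h)\le\eps$, its output $h'$ satisfies $\err(h')\le\eps/2$ with probability at least $1-\gamma$.
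\end{lemma}

\begin{proofof}{Theorem~\ref{thm:queries}}
Start from $h\equiv1$. For $j=0,\ldots,\log k+3$, replace $h$ by \textsc{QueryRefine}$(h,2^{-j},\gamma_j)$, where $\gamma_j=1/(10(j+1)^2)$. Then output the function computed by \textsc{Sparsify}$(h,1/6)$.

Since $\sum_j\gamma_j<1/6$, Lemma~\ref{lem:qrefine} shows that the final $h$ has $\err(h)\le1/(16k)$ with probability at least $5/6$. By Lemma~\ref{lem:sparsify}, the output is $f$ with probability at least $2/3$. The number of queries is
\[
O\Big(k\sum_{j\ge0}2^{-j/2}(j+1)^2\Big)=O(k).
\]
Each $P$ has $O(k)$ terms, with rational coefficients of $O(\log k)$ bits. So all trials can be implemented by circuits of size $\poly(n,k)$.

For the lower bound, let $K=2^{\lfloor\log k\rfloor}>k/2$. Every Boolean function of the first $\log K$ variables is $k$-Fourier-sparse. A learner therefore recovers an arbitrary $K$-bit string from queries to its bits, and in particular computes its parity. With bounded error this requires at least $K/2$ quantum queries~\cite{BBCMW01}.
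\end{proofof}

\subsection{Proof of Lemma~\ref{lem:qrefine}}

Since $k\eps\ge1/8$, there are $O(k\eps(L+1/\gamma))$ trials. Each makes $O(1/\sqrt\eps)$ queries, which gives the query bound.

Now assume $\err(h)\le\eps$. Except with probability $\gamma/4$, \textsc{Sparsify} succeeds. Fix such an output $(g,D)$, and put $B=S\setminus D$, $p=\mu(B)\le144\eps$ and $v=kp$. Given their number $m$, the frequencies $\xi_1,\ldots,\xi_m$ are independent samples from $\mu$ conditioned on $B$, by Lemma~\ref{lem:trial}(ii).

\medskip\noindent\textbf{The number of samples.} Suppose $v>1/4$. Each Fourier trial returns a frequency with probability at least $\frac18\min\{1,p/\eps\}\ge p/(1152\eps)$. So $m$ is binomial with mean at least $32vL$, and the Chernoff bound gives
\[
\Pr[m<16vL]\le e^{-4vL}\le e^{-L}\le\gamma/4.
\]
We condition on the value of $m$, assuming that $m\ge16vL$ if $v>1/4$. It remains to bound the conditional failure probability by $\gamma/2$.

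\medskip\noindent\textbf{The comparison function.} We apply Lemma~\ref{lem:perceptron} with
\[
u=\sum_{\xi\in D}(\wh f(\xi)-\wh g(\xi))\chi_\xi+r,\qquad r=\begin{cases}0&\text{if }v\le1/4,\\ \frac pm\sum_{i}\omega(\xi_i)\chi_{\xi_i}&\text{if }v>1/4.\end{cases}
\]
By \eqref{eq:split}, $\ell=(|f_B-r|-\frac12)_+$. We claim that, in expectation over the frequencies,
\begin{equation}\label{eq:comparator}
\E\sum_j\frac{u_j^2}{\alpha_j}\le144k\eps\qquad\text{and}\qquad\E[\ell(x)]\le2e^{-L}\ \text{ for every }x.
\end{equation}
The elements of $D$ contribute $k\sum_{\xi\in D}(\wh f(\xi)-\wh g(\xi))^2$ to the first sum. The samples contribute either $0$ or $\frac{p^2}m\sum_i\omega(\xi_i)^2$, and the latter has mean $p|B|\le kp$. By \eqref{eq:split}, the expected total is at most $k\|f-g\|_2^2\le144k\eps$.

If $v\le1/4$, then $|f_B(x)|\le\sqrt{kp}\le1/2$ by Cauchy--Schwarz, and so $\ell=0$. If $v>1/4$, fix $x$ and let $Y_i=p\,\omega(\xi_i)\chi_{\xi_i}(x)$. Then $\E Y_i=f_B(x)$, $|Y_i|\le v$ and $\E Y_i^2=p|B|\le v$. Put $\theta=1/(4v)$. From $e^z\le1+z+z^2$ for $|z|\le1$ we get $\E e^{\pm\theta(Y_i-\E Y_i)}\le e^{\theta^2v}$. Let $Z=r(x)-f_B(x)=\frac1m\sum_i(Y_i-\E Y_i)$. As $\theta m\ge1$, we have $z_+\le e^{\theta mz}$ for all real $z$. Hence
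\[
\E[\ell(x)]\le\E e^{\theta m(Z-1/2)}+\E e^{\theta m(-Z-1/2)}\le2e^{m(\theta^2v-\theta/2)}=2e^{-m/(16v)}\le2e^{-L}.
\]
This proves \eqref{eq:comparator}.

\medskip\noindent\textbf{Counting updates.} The dictionary has total weight $\kappa\le2$. By Lemma~\ref{lem:trial}(iii), given the past, a mistake trial returns any fixed $x$ with probability at most $(9/\eps)2^{-n}$. So Lemma~\ref{lem:perceptron} and \eqref{eq:comparator} give
\[
\E[U]\le8\cdot144k\eps+4M\cdot\frac9\eps\cdot2e^{-L}.
\]
On the other hand, if $\err(\sign(P_t))>\eps/2$, then step $t$ makes an update with probability at least $1/16$, by Lemma~\ref{lem:trial}(i). We conclude that
\[
\Pr[\err(h')>\eps/2]\le\frac{16\E[U]}M\le\frac{18432\,k\eps}M+\frac{1152\,e^{-L}}\eps\le\frac\gamma4+\frac\gamma4.
\]
This proves the lemma.\qed

\appendix

\section{Symmetrization}\label{app:sym}

We include the standard argument, in the exponential form used in Section~\ref{sec:ball}.

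\begin{lemma}\label{lem:sym}
Let $\mathcal Q$ be a bounded family of real functions on $S$, let $\bxi\sim\mu^m$, and let $\sigma_1,\ldots,\sigma_m$ be independent uniform signs. For every $\theta>0$,
\[
\E\exp\Big(\theta\sup_{q\in\mathcal Q}\sum_i\big(\E_\mu[q]-q(\xi_i)\big)\Big)\le\E\exp\Big(2\theta\sup_{q\in\mathcal Q}\sum_i\sigma_iq(\xi_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $\bxi'$ be an independent copy of $\bxi$. By Jensen's inequality, the left side is at most $\E\exp\big(\theta\sup_q\sum_i(q(\xi'_i)-q(\xi_i))\big)$. Swapping $\xi_i$ and $\xi'_i$ preserves the joint distribution, so we may multiply the $i$th difference by $\sigma_i$. The supremum is then at most $A+A'$, where $A=\sup_q\sum_i(-\sigma_i)q(\xi_i)$ and $A'=\sup_q\sum_i\sigma_iq(\xi'_i)$. These have the same distribution, and $e^{\theta(A+A')}\le\frac12(e^{2\theta A}+e^{2\theta A'})$.
\end{proof}

\section{Amplitude amplification}\label{app:amp}

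\begin{proofof}{Lemma~\ref{lem:trial}}
Let $T=\lceil1/\sqrt\eps\rceil$. With probability $1/2$ set $t=0$, and otherwise choose $t$ uniformly from $\{0,\ldots,T-1\}$. Prepare the state, apply $t$ Grover iterations, measure, and return the outcome if it lies in $G$. This takes $O(T)$ queries. If $p=0$, nothing is ever returned and the lemma is trivial.

Otherwise write $p=\sin^2\vartheta$ with $0<\vartheta\le\pi/2$. After $t$ iterations, the component of the state on $G$ is the original one multiplied by $\sin((2t+1)\vartheta)/\sin\vartheta$~\cite{BHMT02}. This gives (ii). The factor has absolute value at most $2t+1\le3/\sqrt\eps$, which gives (iii).

For (i), let $A=\frac1T\sum_{t=0}^{T-1}\sin^2((2t+1)\vartheta)$. An element is returned with probability $(p+A)/2$. If $\vartheta\ge\pi/4$, then $p\ge1/2$. If $\vartheta\le\pi/(4T)$, then all the angles are at most $\pi/2$, so
\[
A\ge\frac{4\vartheta^2}{\pi^2}\cdot\frac1T\sum_{t=0}^{T-1}(2t+1)^2\ge\frac{4pT^2}{\pi^2}\ge\frac p{4\eps}.
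\]
In the remaining case $\sin2\vartheta\ge4\vartheta/\pi\ge1/T$, so
\[
A=\frac12-\frac{\sin(4T\vartheta)}{4T\sin2\vartheta}\ge\frac14.
\]
In each case $(p+A)/2\ge\frac18\min\{1,p/\eps\}$.
\end{proofof}

\end{document}
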